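\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\maj}{\mathrm{major}}
\newcommand{\minor}{\mathrm{minor}}
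\DeclareMathOperator{\codim}{codim}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The motivic circle method in the dimensional topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu and Browning approximated the class of the space of rational curves on a smooth hypersurface, with an error that is small in a Hodge-theoretic weight topology. Peyre's original question asks for convergence in the finer topology defined by dimension. We give a circle method that works in this topology, for curves of any genus and with jet conditions. It applies to all smooth complete intersections of quadrics in enough variables over an algebraically closed field, and to all smooth cubic hypersurfaces in at least $48$ variables if that field has characteristic $2$. It also covers Fermat hypersurfaces of degree $p^a+1$ in characteristic $p$, in linearly many variables. Over $\R$, we show that the corresponding equidistribution statement is false in every degree at least $3$.
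\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a system $\f=(f_1,\dots,f_R)$ of forms of degree $d\geq 2$ in $n$ variables over a field $k$. We assume that it is non-singular, meaning that the Jacobian matrix $D\f$ has rank $R$ at every non-zero geometric zero of $\f$. Write $X\subset\A^n$ and $Z\subset\Proj^{n-1}$ for the varieties it defines. When $n$ is large, the circle method counts points of bounded height on $X$, by work of Birch \cite{birch} over $\mathbf{Q}$ and of Lee \cite{lee} over rational function fields. Browning and Vishe \cite{BV} used such a count to determine the dimension of the space $\Mor_e(\Proj^1,Z)$ of degree $e$ morphisms to a hypersurface. Peyre \cite[Question~5.4]{peyre} has asked for much more, namely an asymptotic formula for the class of this space in the Grothendieck ring of varieties.

Let $K_0(\mathrm{Var}_k)$ be that ring. In positive characteristic we use its usual modification, in which $[Y]=[Y']$ whenever there is a surjective radicial morphism $Y\to Y'$. Put $\LL=[\A^1]$ and $\M_k=K_0(\mathrm{Var}_k)[\LL^{-1}]$. We write $\dim a\leq r$ if $a\in\M_k$ is an integral combination of classes $[Y]\LL^{-i}$ with $\dim Y-i\leq r$. This defines the \emph{dimensional topology}, and $\widehat{\M}_k$ will always denote the corresponding completion. It is the ring in which Peyre's question is posed. The expected limit involves the motivic Euler product with local factor
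\begin{equation}\label{eq:c}
c=(1-\LL^{-1})\frac{[Z]}{\LL^{\dim Z}}.
\end{equation}
Formulae of this shape are known for some varieties with special structure, such as split toric varieties \cite{bourqui,faisant} and split quintic del Pezzo surfaces \cite{BFG}.

Bilu and Browning \cite{BB} introduced a motivic circle method and proved the formula for smooth complex hypersurfaces with $n>2^d(d-1)$. Burel \cite{burel} has extended this to curves of any genus with jet conditions, confirming Faisant's equidistribution principle \cite{faisant} in that range. Both results hold only in a coarser topology, defined by the weights of Hodge structures. The reason is that Weyl differencing bounds an exponential sum by bounding its square, and no way is known of recovering the dimension of a class from that of its square. The same limitation affects the cohomological estimates that Hase-Liu \cite{HL2} recently used to reduce the number of variables over finite fields.

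In this paper we carry out the circle method in $\widehat{\M}_k$ itself. We assume that $X$ contains a linear subspace $E\subset k^n$ of dimension $\kappa$, and that one of the following conditions holds. Each comes with a constant $\gamma$.
\begin{itemize}
\item[(A)] We have $d=2$. Here $\gamma=2$.
\item[(B)] We have $d=3$ and $k$ has characteristic $2$. Here $\gamma=12$.
\item[(C)] We have $d=q+1$, where $q>1$ is a power of the characteristic, and there are coordinates $(u_1,\dots,u_\kappa,v)$ with $E=\{v=0\}$ in which each form has the shape
$$
f_j=\sum_{i=1}^\kappa u_i^q\,l_{ij}(v)+\sum_{i=1}^\kappa u_i\,g_{ij}(v)+g_j(v).
$$
Here $\gamma=2d$.
\end{itemize}

Let $C$ be a smooth, projective, geometrically connected curve over $k$ with a rational point. Denote its genus by $g$ and its Jacobian by $J$. Let $S\subset C$ be an effective divisor of degree $\ell\geq 0$, and put $U=C\setminus S$. Given a constructible set $W\subset\Mor(S,Z)$, let $\widehat W$ be its preimage in $\Mor(S,X\setminus\{0\})$. We write $\Mor_e(C,Z\,|\,W)$ for the set of degree $e$ morphisms $C\to Z$ whose restriction to $S$ lies in $W$. When $S=\varnothing$ we take $W$ and $\widehat W$ to be points, and obtain all of $\Mor_e(C,Z)$. The expected dimension of the latter space is
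$$
\mu(e)=(n-dR)e+(1-g)\dim Z.
$$

\begin{theorem}\label{thm:main}
Let $\f$ be a non-singular system satisfying \textup{(A)}, \textup{(B)} or \textup{(C)}, with $\kappa>\gamma R$. Then the motivic Euler product $\prod_{v\in U}c$ converges in $\widehat{\M}_k$, and
$$
[\Mor_e(C,Z\,|\,W)]=\LL^{\mu(e)}\left(\frac{\LL^{-g}[J]}{1-\LL^{-1}}\cdot\frac{[\widehat W]}{\LL^{(n-R)\ell}}\cdot\prod_{v\in U}c+\mathcal{R}_e\right),
$$
where
$$
\dim\mathcal{R}_e\leq-\eta e+O(1),\qquad \eta=\frac{1-\gamma R/\kappa}{4(d-1)R}>0.
$$
\end{theorem}

All implied constants in this paper depend only on $d,n,R,g$ and $\ell$.

The proof follows the plan of \cite{BB}, in the higher genus formulation of \cite{HL1,burel}, which we set up in Section~\ref{s:circle}. Differencing is replaced in Section~\ref{s:bound} by an exact cancellation. Away from a set of large codimension, we match the level sets $\{\phi=0\}$ and $\{\phi=1\}$ of the phase by a translation in the direction of $E$. For cubics this relies on the fact that every quadratic form in at least three variables over a perfect field of characteristic $2$ is isotropic. The resulting bound involves a singular locus, like the estimate of Katz \cite{katz} used by Sawin \cite{sawin} and Hase-Liu \cite{HL2}, but its proof uses no cohomology. The major and minor arcs are treated in Sections~\ref{s:major} and~\ref{s:minor}, and the proof is completed in Section~\ref{s:mor}. The rest of this introduction describes the scope of the theorem.

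\subsection*{Quadrics and cubics}
Suppose that $k$ is algebraically closed. By \cite[Th\'eor\`eme~2.1]{DM}, a subspace $E\subset X$ of dimension $\kappa$ exists as soon as
$$
\kappa(n-\kappa)\geq R\binom{\kappa+d-1}{d}\quad\text{and}\quad n\geq 2\kappa+R-1.
$$
Taking $\kappa=2R+1$ in case (A), and $R=1$, $\kappa=13$ in case (B), we obtain the following.

\begin{cor}\label{cor:closed}
Let $k$ be algebraically closed. The conclusion of Theorem~\ref{thm:main} holds for
\begin{enumerate}
\item every smooth complete intersection of $R$ quadrics with $n\geq\max(6,R^2+3R+1)$;
\item every smooth cubic hypersurface with $n\geq 48$, if $k$ has characteristic $2$.
\end{enumerate}
\end{cor}

Over $\C$ the weight of a class is at most twice its dimension. Part (1) therefore strengthens the convergence statement for a single quadric in \cite{burel}, which is in the weight topology and needs $n\geq 9$.

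\subsection*{Fermat hypersurfaces}
Let $d=q+1$ as in (C), and suppose that $\F_{q^2}\subset k$. Choose $\xi\in\F_{q^2}$ with $\xi^d=-1$. The substitution $(x_1,x_2)=(u,\xi u+v)$ transforms $x_1^d+x_2^d$ into $\xi^qu^qv+\xi uv^q+v^d$. Applying it to $2d+1$ pairs of variables gives smooth hypersurfaces of unbounded degree to which the theorem applies.

\begin{cor}\label{cor:fermat}
In this setting, the conclusion of Theorem~\ref{thm:main} holds for the Fermat hypersurface of degree $d$ in $n\geq 4d+2$ variables. More generally, it holds for
$$
x_1^d+\dots+x_{4d+2}^d+f'(x_{4d+3},\dots,x_n),
$$
where $f'$ is any non-singular form of degree $d$.
\end{cor}

\subsection*{Higher degree in characteristic zero}
In characteristic zero Theorem~\ref{thm:main} covers only quadrics. As a statement about arbitrary such fields it does not extend to any higher degree, however large $\kappa$ and $n$ are. We prove the following in Section~\ref{s:real}.

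\begin{theorem}\label{thm:real}
Let $d\geq 3$, $\kappa\geq 1$ and $n\geq\max(2\kappa+2,d+1)$. Put $S=\{0,\infty\}\subset\Proj^1$. There exist a smooth hypersurface $Z\subset\Proj^{n-1}_{\R}$ of degree $d$, containing a real $\Proj^{\kappa-1}$, and real points $W,W'$ of $\Mor(S,Z)=Z^2$, such that
$$
\LL^{-\mu(e)}\left([\Mor_e(\Proj^1,Z\,|\,W)]-[\Mor_e(\Proj^1,Z\,|\,W')]\right)
$$
does not tend to $0$ in $\widehat{\M}_{\R}$.
\end{theorem}

We have not been able to settle Peyre's question in the dimensional topology for complex hypersurfaces of degree $d\geq 3$ in many variables. The natural condition for the Euler product to converge is $\dim(c-1)\leq-2$, which is a weak form of rationality. Very general complex hypersurfaces of degree at least $4$ are now known to be stably irrational in every dimension \cite{BBPZ,hotchkiss}. This suggests a negative answer for them, but does not prove it.

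\section{The Grothendieck ring and its dimensional completion}\label{s:ring}

\subsection{Constructible sets}
Points of varieties are taken in an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A map between constructible sets is called constructible if its graph is constructible over $k$. We use two standard principles.

Firstly, a constructible bijection preserves classes in $K_0(\mathrm{Var}_k)$, since its graph maps radicially onto both sides. Secondly, a constructible map $Y\to B$ has a constructible section if the fibre over each $b\in B$ has a point over the perfect closure of $k(b)$. This follows by spreading out from generic points and noetherian induction.

In particular, we may make constructible choices of bases of vector spaces, of solutions to linear systems, and of generators of line bundles on finite schemes. A family of $r$-dimensional affine-linear spaces over $B$ has class $\LL^r[B]$.

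\subsection{Exponential sums}
For a constructible function $\phi:Y\to\A^1$, put
$$
I(Y,\phi)=[\phi^{-1}(0)]-[\phi^{-1}(1)]\in\M_k.
$$
This is the image of the class $[Y,\phi]$ under the retraction from the Grothendieck ring with exponentials used in \cite[Lemma~1.1.3]{CLL}. We shall not need the larger ring. The class $I(Y,\phi)$ is additive in $Y$ and has dimension at most $\dim Y$. If $Y\to B$ is a family of $r$-dimensional vector spaces and $\phi$ is linear on each fibre $Y_b$, then
\begin{equation}\label{eq:orth}
I(Y,\phi)=\LL^r\,[\{b\in B:\phi|_{Y_b}=0\}].
\end{equation}
Indeed, over the remaining points of $B$ both level sets are affine spaces of dimension $r-1$.

\subsection{Motivic Euler products}
Kapranov's zeta function $\zeta_Y(T)=\sum_{j\geq 0}[\Sym^jY]T^j$ extends to a map $a\mapsto\zeta_a(T)$ on $\M_k$ satisfying
$$
\zeta_{a+b}(T)=\zeta_a(T)\zeta_b(T),\qquad\zeta_{\LL a}(T)=\zeta_a(\LL T).
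$$
The coefficient of $T^j$ in $\zeta_a(T)$ has dimension at most $j\dim a$. Any $F\in 1+T\M_k[[T]]$ can be written uniquely as $\prod_{m\geq 1}\zeta_{b_m}(T^m)$, and one defines
$$
F^{[U]}=\prod_{m\geq 1}\zeta_{[U]b_m}(T^m).
$$
This is the power structure of \cite{GLM}, or equivalently the motivic Euler product over $U$ with constant factor $F$. See \cite[Section~6]{BH} for the comparison and for arbitrary ground fields.

The operation is multiplicative in $F$ and commutes with $T\mapsto\LL^{\pm1}T$. If $F=1+\sum_m[Y_m]T^m$ for varieties $Y_m$, then the coefficient of $T^j$ in $F^{[U]}$ is the class of the following set: effective divisors $\sum m_iP_i$ of degree $j$ on $U$, in which each of the distinct points $P_i$ is labelled by a point of $Y_{m_i}$.

\begin{lemma}\label{lem:euler}
Let $F=1+\sum_{m\geq 1}a_mT^m$, with $\dim a_m\leq-1-m$. Then the coefficient of $T^j$ in $F^{[U]}$ has dimension at most $-j$. Among such series $F$, the value $F^{[U]}(1)\in\widehat{\M}_k$ depends only on $F(1)$.
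\end{lemma}

\begin{proof}
Induction on $m$ gives $\dim b_m\leq-1-m$. Hence $\dim([U]b_m)\leq-m$, which proves the first claim.

If $\dim b\leq-1$, then $\zeta_b(1)-1-b$ has dimension at most $2\dim b$. Thus $b\mapsto\zeta_b(1)$ extends to an injective continuous homomorphism $\mathrm{Exp}$ on the elements of $\widehat{\M}_k$ of dimension at most $-1$. With $b=\sum_m b_m$, we have $F(1)=\mathrm{Exp}(b)$ and $F^{[U]}(1)=\mathrm{Exp}([U]b)$. The second claim follows.
\end{proof}

As in \cite{BB}, the symbol $\prod_{v\in U}c$ denotes the value of $(1+(c-1)T)^{[U]}$ at $T=1$. By Lemma~\ref{lem:euler}, it exists if $\dim(c-1)\leq-2$.

\section{The motivic circle method}\label{s:circle}

The hypotheses of Theorem~\ref{thm:main} are in force until the end of Section~\ref{s:mor}. Since $\f$ is non-singular and vanishes on $E$, we have
\begin{equation}\label{eq:nonsing}
\lambda\, D\f(u)\neq 0\quad\text{for all non-zero $u\in E$ and all non-zero row vectors $\lambda$,}
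\end{equation}
over every extension of $k$. The linear form $\lambda\,D\f(u)$ vanishes on $E$. So for fixed $\lambda$ we have $n-\kappa$ forms in $u$ with no common non-trivial zero, whence $n\geq 2\kappa$. As $\gamma\geq d$ in each case, it follows that
\begin{equation}\label{eq:iota}
\kappa\geq d+1\quad\text{and}\quad\iota:=n-dR\geq d+2.
\end{equation}

Until Section~\ref{s:mor} we take $e$ to be large in terms of $d,g,\ell$. The rational point on $C$ provides a Poincar\'e bundle and an isomorphism $\Pic^e(C)\simeq J$. For $L\in\Pic^e(C)$, put
$$
H=H^0(L(-S)),\qquad A=H^0(L^d(-S))^R.
$$
Let $V$ be the set of $x\in H^0(L)^n$ such that $x|_S$ vanishes nowhere and defines a point of $W$. It is a union of cosets of $H^n$, parameterised by $\widehat W$, and $\f(x)\in A$ for every $x\in V$. We first study the naive space
$$
M_e=\{(L,x):L\in\Pic^e(C),\ x\in V,\ \f(x)=0\}.
$$
The natural normalising exponent is
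$$
\nu(e)=n\dim H-\dim A=\iota e+(n-R)(1-g-\ell).
$$

The role of the circle is played by the set $\T$ of pairs $(L,\alpha)$, where $\alpha$ is a linear form on $A$. For constructible $\Sigma\subset\T$, define
$$
N(\Sigma)=\LL^{-\dim A}\,I\big(\{(L,\alpha,x):(L,\alpha)\in\Sigma,\ x\in V\},\ \alpha(\f(x))\big).
$$
Then $[M_e]=N(\T)$, by \eqref{eq:orth}.

Following \cite{HL1}, we say that $\alpha$ is \emph{supported on} an effective divisor $D$ if it vanishes on $H^0(L^d(-S-D))^R$. Let $\deg\alpha$ be the least degree of such a divisor. The major arcs $\mathfrak{M}\subset\T$ are defined by $\deg\alpha\leq e/2$. Thus
\begin{equation}\label{eq:plan}
[M_e]=N_{\maj}+N_{\minor},
\end{equation}
where $N_{\maj}=N(\mathfrak{M})$ and $N_{\minor}=N(\T\setminus\mathfrak{M})$. The next three sections are devoted to the following two results.

\begin{prop}\label{prop:major}
We have $\dim(c-1)\leq-2$ and
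$$
N_{\maj}=\LL^{\nu(e)}\left([J][\widehat W]\,\zeta_U(\LL^{-\iota})\prod_{v\in U}c+\mathcal{R}'_e\right),
$$
where $\dim\mathcal{R}'_e\leq-e/2+O(1)$.
\end{prop}

\begin{prop}\label{prop:minor}
We have $\dim N_{\minor}\leq\nu(e)-\eta e+O(1)$.
\end{prop}

\section{Translations and a general exponential sum bound}\label{s:bound}

Let $B$ be a constructible set. Consider a constructible family, indexed by $B$, of polynomials in $(y,u)\in\A^a\times\A^b$ of the form
\begin{equation}\label{eq:phase}
\phi(y,u)=P(y)+G_y(u)+Q_y(u),\qquad Q_y=Q_0+Q'_y.
\end{equation}
Here $P$ is arbitrary, $G_y$ is a linear form in $u$ whose coefficients are polynomials in $y$, and $Q_y$ is a form in $u$ such that $Q'_y$ depends linearly on $y$. Suppose that, at each point of $B$, the cone
$$
\{u\in\A^b:Q'_y(u)=0\text{ for all }y\}
$$
has codimension at least $s$.

\begin{prop}\label{prop:bound}
We have $\dim I(B\times\A^{a+b},\phi)\leq\dim B+a+b-s'$, where
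\begin{enumerate}
\item $s'=s$, if $Q_y$ is linear and $G_y=0$;
\item $s'=(s-3)/2$, if $Q_y$ is quadratic and $k$ has characteristic $2$;
\item $s'=s-1$, if $Q_y$ is a linear combination of $u_1^q,\dots,u_b^q$, where $q>1$ is a power of the characteristic.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that, for each point of a constructible set $B'\subset B\times\A^a$, there is a vector $w$ over the perfect closure of its residue field such that
\begin{equation}\label{eq:shift}
\phi(y,u+w)=\phi(y,u)+1\quad\text{for all }u.
\end{equation}
We may choose $w$ constructibly. Translation by $w$ is then a constructible bijection between the two level sets over $B'$, so that $B'$ contributes nothing to $I$. In each case we bound the contribution of the remaining points.

\smallskip
(1) We can solve \eqref{eq:shift} unless $Q_y=0$. Over each point of $B$, the latter condition defines an affine-linear subspace of $\A^a$ that is empty or has codimension at least $s$.

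\smallskip
(3) Write $Q_y(u)=\sum Q_i(y)u_i^q$ and $G_y(u)=\sum G_i(y)u_i$. The conditions $Q_y(w)=1$ and $G_y(w)^q=0$ are linear in the $w_i^q$, and they imply \eqref{eq:shift}. They can be solved unless there is $t\in\Omega$ with
$$
Q_i(y)-tG_i(y)^q=0\qquad(1\leq i\leq b).
$$
For fixed $t$, the Jacobian matrix of these equations is the matrix of $y\mapsto Q'_y$, which has rank at least $s$. So they define a set of dimension at most $a-s$. Letting $t$ vary adds at most $1$.

\smallskip
(2) Let $\langle u,w\rangle_y=Q_y(u+w)-Q_y(u)-Q_y(w)$. This bilinear form is alternating. Let $2\rho$ be its rank and $K_y$ its radical. We treat each value of $\rho$ separately.

Over a perfect field, the restriction of $Q_y$ to any subspace on which $\langle\ ,\ \rangle_y$ vanishes is the square of a linear form. In particular $Q_y|_{K_y}=l^2$ with $l$ linear. If $l$ is not a multiple of $G_y|_{K_y}$, there is $w\in K_y$ with $l(w)=1$ and $G_y(w)=0$, and this satisfies \eqref{eq:shift}. Thus, over a given point of $B$, we need only consider
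$$
Y=\bigcup_{t\in\Omega}Y_t,\qquad Y_t=\{y:\langle\ ,\ \rangle_y\text{ has rank }2\rho\text{ and }Q_y=tG_y^2\text{ on }K_y\}.
$$
Suppose that $Y$ is non-empty, of codimension $r$ in $\A^a$. We claim that
\begin{equation}\label{eq:claim}
s\leq 2\rho+r+1.
\end{equation}
Some $Y_t$ has a component of codimension at most $r+1$. Give it the reduced structure, and let $y$ be a smooth point of it. Over this component the radicals form a vector bundle, so any $w\in K_y$ extends to a local section. Differentiate the identity $Q_y(w)=tG_y(w)^2$ along a tangent vector $\dot y$. The right-hand side has derivative zero, and we get
$$
Q'_{\dot y}(w)+\langle w,\dot w\rangle_y=0.
$$
The second term vanishes because $w\in K_y$. Hence $Q'_{\dot y}$ vanishes on $K_y$ for every tangent vector $\dot y$. The restrictions to $K_y$ of all the forms $Q'_{y'}$ therefore span a space of dimension at most $r+1$. Since $K_y$ has codimension $2\rho$, this proves \eqref{eq:claim}.

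It remains to exploit the rank. If $\rho\geq 2$, a complement to $K_y$ contains a plane on which $\langle\ ,\ \rangle_y$ vanishes. On this plane $Q_y$ is a square, so it has a non-trivial zero, and we can split off a hyperbolic plane. Repeating this, for any $\rho\geq 1$ we find a subspace $F$ of dimension $\rho-1$ with $Q_y|_F=0$ and $F\cap K_y=0$. It is defined over the perfect closure of the residue field, so it can be chosen constructibly, together with a complement $F'$. For $u'\in F'$ and $z\in F$ we have
$$
\phi(y,u'+z)=\phi(y,u')+G_y(z)+\langle u',z\rangle_y.
$$
Now regard $y$ as part of the parameter, and apply part (1) in the variables $(u',z)$. Since $F\cap K_y=0$, this saves $\rho-1$. The same saving holds trivially when $\rho=0$. The total saving is therefore at least
$$
r+\rho-1\geq\frac{r+2\rho}{2}-1\geq\frac{s-3}{2},
$$
by \eqref{eq:claim}.
\end{proof}

We now apply this to $\f$. In each of the cases (A), (B), (C) there is an identity
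\begin{equation}\label{eq:taylor}
\f(v+u)=\f(v)+\mathbf{g}(v,u)+D\f(u)\,v\qquad(v\in\A^n,\ u\in E),
\end{equation}
where $\mathbf{g}$ is linear in $u$, and is zero in case (A). The entries of $D\f(u)$ are respectively linear forms, quadratic forms, and linear combinations of the $u_i^q$. For $(L,\alpha)\in\T$, define the cone
$$
\Sing_\alpha=\{u\in H\otimes E:\alpha(D\f(u)\,y)=0\text{ for all }y\in H^n\},
$$
and let $\sigma(\alpha)$ be its codimension in $H\otimes E$. Put $\theta=1/2$ in case (B), and $\theta=1$ otherwise.

\begin{cor}\label{cor:bound}
If $\sigma(\alpha)\geq s$ on a constructible set $\Sigma\subset\T$, then
$$
\dim N(\Sigma)\leq\nu(e)+\dim\Sigma-\theta s+O(1).
$$
\end{cor}

\begin{proof}
Take $B=\Sigma\times\widehat W$, and choose constructibly a representative $x_0$ of each coset of $H^n$ in $V$. Let $E'$ be a complement to $E$ in $k^n$. Write $x=x_0+y+u$, with $y\in H\otimes E'$ and $u\in H\otimes E$.

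Apply \eqref{eq:taylor} with $v=x_0+y$. Each of the three terms vanishes on $S$, and so $\alpha(\f(x))$ has the form \eqref{eq:phase}, with $Q'_y(u)=\alpha(D\f(u)\,y)$. As $D\f(u)$ vanishes on $E$, the common zero set of these forms is $\Sing_\alpha$. The result follows from Proposition~\ref{prop:bound}.
\end{proof}

\section{The motivic major arcs}\label{s:major}

\subsection{Local densities}
Let $\Lambda_m$ be the variety of solutions to $\f(x)\equiv 0$ in $(\Omega[t]/t^m)^n$. Put $\delta_m=\LL^{-(n-R)m}[\Lambda_m]$, so that $\delta_0=1$, and
$$
F(T)=(1-T)\sum_{m\geq 0}\delta_mT^m=1+\sum_{m\geq 1}a_mT^m.
$$

\begin{lemma}\label{lem:local}
We have $\dim(c-1)\leq-2$, and $\dim a_m\leq-1-m$ for all $m\geq 1$. Moreover,
$$
F^{[U]}(1)=\zeta_U(\LL^{-\iota})\prod_{v\in U}c.
$$
\end{lemma}

\begin{proof}
Since $X\setminus\{0\}$ is smooth of dimension $n-R$, the solutions with $x(0)\neq 0$ contribute $c$ to $\delta_m$. The other solutions are divisible by $t$, and homogeneity gives
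\begin{equation}\label{eq:rec}
\delta_m=c+\LL^{Rm-n}\quad(1\leq m\leq d),\qquad\delta_m=c+\LL^{-\iota}\delta_{m-d}\quad(m\geq d).
\end{equation}

By \eqref{eq:orth}, we have
$$
a_1=\LL^{R-n}[X]-1=\LL^{-n}I\big((\A^R\setminus\{0\})\times\A^n,\ \lambda\,\f(x)\big).
$$
In view of \eqref{eq:nonsing} and \eqref{eq:taylor}, Proposition~\ref{prop:bound} applies with $s=\kappa$. It bounds $\dim a_1$ by $R-\kappa$, $R-(\kappa-3)/2$ and $R-\kappa+1$ in the three cases respectively. Each of these is at most $-2$, since $\kappa>\gamma R$. Hence $c-1=a_1-\LL^{R-n}$ also has dimension at most $-2$.

For $2\leq m\leq d$, \eqref{eq:rec} and \eqref{eq:iota} give $\dim a_m\leq-\iota\leq-1-m$. For $m>d$ we have $a_m=\LL^{-\iota}a_{m-d}$, and the bound follows by induction.

Finally, \eqref{eq:rec} shows that $F(1)=\lim_m\delta_m=c/(1-\LL^{-\iota})$. The series
$$
(1+(c-1)T)(1-\LL^{-\iota}T)^{-1}
$$
satisfies the hypothesis of Lemma~\ref{lem:euler} and has the same value at $1$. That lemma gives the last assertion.
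\end{proof}

\subsection{Contribution of the major arcs}
For $j\leq e/2$, let $\mathfrak{M}_j\subset\mathfrak{M}$ be the set where $\deg\alpha=j$.

\begin{lemma}\label{lem:Mj}
We have $N(\mathfrak{M}_j)=\LL^{\nu(e)}[J][\widehat W]\,\mathfrak{S}_j$, where $\sum_j\mathfrak{S}_jT^j=F^{[U]}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is supported on divisors $D$ and $D'$ of degree at most $e/2$. Since $H^1(L^d(-S-\max(D,D')))=0$, it is also supported on $\min(D,D')$. Thus every major arc $\alpha$ has a unique smallest supporting divisor of degree at most $e/2$. It follows that the set of triples $(L,\alpha,D)$, with $\deg D=j$ and $\alpha$ supported on $D$, is in constructible bijection with $\bigsqcup_{i\leq j}\mathfrak{M}_i\times\Sym^{j-i}C$.

For fixed $(L,D)$, the forms $\alpha$ supported on $D$ make up a vector space of dimension $Rj$. Hence \eqref{eq:orth} yields
$$
\sum_{i\leq j}N(\mathfrak{M}_i)[\Sym^{j-i}C]=\LL^{Rj-\dim A}\,[\{(L,D,x):x\in V,\ \f(x)|_{S+D}=0\}].
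$$
The restriction map $H^0(L)\to H^0(L|_{S+D})$ is surjective, with kernel of dimension $\dim H-j$. We choose a generator of $L|_{S+D}$ constructibly. Then the right-hand side becomes
$$
\LL^{\nu(e)}[J]\,\LL^{-(n-R)j}[Y_j],
$$
where $Y_j$ is the set of pairs $(D,\bar x)$ with $\deg D=j$, $\bar x\in\Mor(S+D,X)$ and $\bar x|_S\in\widehat W$.

Write $D=D_1+D_2$, where $D_1$ has support in $S$ and $D_2\subset U$. As $X\setminus\{0\}$ is smooth, the lifts of a point of $\widehat W$ to $S+D_1$ form a tower of affine-linear spaces of total dimension $(n-R)\deg D_1$. Next, choose a local parameter constructibly at each point of $U$. A morphism to $X$ from $D_2=\sum m_iP_i$ is then a labelling of each $P_i$ by a point of $\Lambda_{m_i}$. The geometric description of the power structure now gives
$$
\sum_{j\geq 0}\LL^{-(n-R)j}[Y_j]T^j=[\widehat W]\,\zeta_{C\setminus U}(T)\Big(\sum_{m\geq 0}\delta_mT^m\Big)^{[U]}=[\widehat W]\,\zeta_C(T)\,F^{[U]}.
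$$
The lemma follows on dividing by $\zeta_C(T)$ and comparing coefficients up to degree $e/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
Sum Lemma~\ref{lem:Mj} over $j\leq e/2$. Lemmas~\ref{lem:euler} and~\ref{lem:local} give $\dim\mathfrak{S}_j\leq-j$. So we may complete the sum with an acceptable error, and Lemma~\ref{lem:local} evaluates the completed sum.
\end{proof}

\section{The motivic minor arcs}\label{s:minor}

In the three lemmas of this section we fix $L$ and work over $\Omega$. Put $L'=L(-S)$ and $q=d-1$, which agrees with the notation of (C). We regard $H^0(L'^d)^R$ as a subspace of $A$. It has codimension $O(1)$, and it contains $D\f(u)\,y$ for all $u\in H\otimes E$ and $y\in H^n$.

\subsection{Large singular loci occur only on the major arcs}

\begin{lemma}\label{lem:support}
If $\sigma(\alpha)=s\leq e/2$, then $\deg\alpha\leq qRs+O(1)$.
\end{lemma}

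\begin{proof}
Choose a line bundle $G$ of degree $\lfloor(\deg L'-g-s)/d\rfloor$, and put $M=L'\otimes G^{-d}$. Then $g+s\leq\deg M<g+s+d$. Since $e$ is large, $G$ is generated by two sections $\tau_1,\tau_2$, and $H^1(L'\otimes G^{-q})=0$. Put $\pi_i=\tau_1^i\tau_2^{d-i}$ for $0\leq i\leq d$.

On $\Proj^1$ there is an exact sequence $0\to\OO(-1)^d\to\OO^{d+1}\to\OO(d)\to 0$. Pull it back along $(\tau_1^q:\tau_2^q)$, tensor with $L'$ and take sections. This shows that
\begin{equation}\label{eq:pencil}
\sum_{i=0}^d\pi_i^q\,H=H^0(L'\otimes G^{qd})=H^0(L'^d\otimes M^{-q}).
\end{equation}

The map $u\mapsto(\pi_0u,\dots,\pi_du)$ embeds $H^0(M)\otimes E$ linearly in $(H\otimes E)^{d+1}$. Its image has dimension at least $\kappa(s+1)$. By \eqref{eq:iota}, this exceeds the codimension $(d+1)s$ of the cone $\Sing_\alpha^{d+1}$. Hence there is a non-zero $u\in H^0(M)\otimes E$ with $\pi_iu\in\Sing_\alpha$ for all $i$. Since $D\f(\pi_iu)=\pi_i^qD\f(u)$, it follows from \eqref{eq:pencil} that
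$$
\alpha(D\f(u)\,y)=0\quad\text{for all }y\in H^0(L'^d\otimes M^{-q})^n.
$$

By \eqref{eq:nonsing}, applied over the function field of $C$, the matrix $D\f(u)$ has a non-zero $R\times R$ minor $\Delta\in H^0(M^{qR})$. Cramer's rule shows that $\alpha$ vanishes on $\Delta\cdot H^0(L'^d\otimes M^{-qR})^R$. In other words, $\alpha$ is supported on $qS+\mathrm{div}(\Delta)$, which has degree $qRs+O(1)$.
\end{proof}

\subsection{The dimension of the strata}
Fix a point $P\in C$, a local parameter at $P$ and a local generator of $L'$. Put $h=\deg L'-2g$, so that $\dim A=Rdh+O(1)$. For $0\leq i\leq h$, there is a section $\omega_i\in H$ with order exactly $i$ at $P$ and leading coefficient $1$.

The next argument combines a use of leading terms, related to the degeneration in \cite{HL2}, with a geometric form of Rydin Myerson's repulsion principle \cite{RM}.

\begin{lemma}\label{lem:cone}
The set of $\alpha$ with $\sigma(\alpha)\leq s$ has dimension at most $d(d-1)Rs/\kappa+O(1)$.
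\end{lemma}

\begin{proof}
By semicontinuity of fibre dimension, this set is a closed cone. Put $t=\lfloor s/\kappa\rfloor+1$. If $qt>h$, then $\dim A\leq dqRt+O(1)$ and there is nothing to prove. So assume that $qt\leq h$.

Let $A_m\subset H^0(L'^d)^R$ consist of the tuples of order at least $m$ at $P$. Taking leading coefficients identifies $A_m/A_{m+1}$ with $\Omega^R$, for $0\leq m\leq dh$. Choose a complement $A'$ to $A_{qt}$ in $A$, and let $\Theta$ be the annihilator of $A'+A_{dh-qt+1}$. Its codimension is at most $2qRt+O(1)$. It therefore suffices to show that $\sigma(\alpha)>s$ for each non-zero $\alpha\in\Theta$.

Let $m$ be maximal such that $\alpha|_{A_m}\neq 0$. Then $qt\leq m\leq dh-qt$, and $\alpha$ induces a non-zero linear form $\lambda$ on $A_m/A_{m+1}$. The conditions $0\leq i\leq h$ and $0\leq m-qi\leq h$ define an interval of length $\min(m,h,dh-m)/q\geq t$. Let $\mathcal{I}$ be the set of integers in this interval, so that $|\mathcal{I}|\geq t$.

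Let $u=\sum_{i\in\mathcal{I}}\omega_iu_i$ be non-zero, with $u_i\in E$, and let $i$ be minimal such that $u_i\neq 0$. For $y_0\in\Omega^n$, we have
$$
\alpha\big(D\f(u)\,\omega_{m-qi}\,y_0\big)=\lambda\,D\f(u_i)\,y_0.
$$
By \eqref{eq:nonsing}, this is non-zero for some $y_0$. Thus the cone $\Sing_\alpha$ meets a linear space of dimension at least $\kappa t$ only at the origin. Hence $\sigma(\alpha)\geq\kappa t>s$.
\end{proof}

In case (C) the dependence on $d$ can be made linear.

\begin{lemma}\label{lem:tangent}
In case \textup{(C)}, the set of $\alpha$ with $\sigma(\alpha)=s$ has dimension at most $2dRs/\kappa+O(1)$.
\end{lemma}

\begin{proof}
Here $\beta(u,y)=D\f(u)\,y$ is semilinear in $u$ for the $q$-th power map. So $\sigma(\alpha)$ is the rank of the matrix of the pairing $\alpha\circ\beta$ on $(H\otimes E)\times H^n$, and this matrix depends linearly on $\alpha$. At a point of rank $s$, let $K\subset H\otimes E$ and $K'\subset H^n$ be the left and right kernels. Both have codimension $s$. By the usual description of the tangent spaces of determinantal varieties, every tangent vector to our set at $\alpha$ annihilates $\beta(K,K')$. It thus suffices to bound the codimension in $A$ of the span of $\beta(K,K')$.

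For $0\leq i\leq h$, let $K_i\subset E$ be the space of $i$-th Taylor coefficients of those elements of $K$ that have order at least $i$ at $P$. Define $K'_j\subset\Omega^n$ in the same way. Then $\sum_i\codim K_i\leq s$ and $\sum_j\codim K'_j\leq s$. For $1\leq t\leq\kappa$, put
$$
\mathcal{I}=\{i:\codim K_i<t\},\qquad\mathcal{J}=\{j:\codim K'_j\leq\kappa-t\},
$$
and write $\mathcal{I}^c,\mathcal{J}^c$ for the complements in $\{0,\dots,h\}$. On averaging over $t$, we may choose it so that $|\mathcal{I}^c|+|\mathcal{J}^c|\leq 2s/\kappa$.

Let $i\in\mathcal{I}$ and $j\in\mathcal{J}$. We claim that $\beta(K_i,K'_j)$ spans $\Omega^R$. If a non-zero $\lambda$ annihilated it, then \eqref{eq:nonsing} would give a semilinear injection of $K_i$ into the annihilator of $K'_j$. This is impossible, as $\dim K_i>\kappa-t\geq\codim K'_j$. Looking at leading terms, we deduce that the span of $\beta(K,K')$ has dimension at least $R\,|q\mathcal{I}+\mathcal{J}|$.

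It remains to count the integers in $[0,dh]$ that lie outside $q\mathcal{I}+\mathcal{J}$. Fix a residue class modulo $q$. Suppose that it has $z$ elements in $[0,h]$, of which $z'$ belong to $\mathcal{J}^c$. It then has $h+z$ elements in $[0,dh]$. If $\mathcal{I}\neq\varnothing$ and $z'<z$, then $q\mathcal{I}+\mathcal{J}$ has at least $|\mathcal{I}|+z-z'-1$ elements in this class, and so it misses at most $|\mathcal{I}^c|+z'$. If $z'=z$, it misses $h+z\leq dz'+q$. Summing over the classes, we find that at most
$$
d(|\mathcal{I}^c|+|\mathcal{J}^c|)+q^2\leq 2ds/\kappa+q^2
$$
integers are missed. This bound also holds trivially if $\mathcal{I}=\varnothing$. The lemma follows.
\end{proof}

\subsection{The minor arc bound}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
Let $\Sigma_s\subset\T\setminus\mathfrak{M}$ be the set where $\sigma(\alpha)=s$. By Lemma~\ref{lem:support}, it is empty unless $s\geq e/(2qR)-O(1)$. We use Lemma~\ref{lem:cone} in cases (A) and (B), and Lemma~\ref{lem:tangent} in case (C). Allowing $L$ to vary, we obtain
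$$
\dim\Sigma_s\leq\theta\gamma Rs/\kappa+O(1).
$$
Corollary~\ref{cor:bound} now gives
$$
\dim N(\Sigma_s)\leq\nu(e)-\theta\left(1-\frac{\gamma R}{\kappa}\right)s+O(1)\leq\nu(e)-\eta e+O(1).
$$
Summing over $s$ completes the proof.
\end{proof}

\section{The space of morphisms}\label{s:mor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $e\geq 0$, let $Q_e$ be the set of pairs $(L,x)\in M_e$ with $x\neq 0$, where $x$ is taken up to scalars. Then $(\LL-1)[Q_e]$ differs from $[M_e]$ by a class of dimension at most $g$. Hence \eqref{eq:plan} and Propositions~\ref{prop:major} and~\ref{prop:minor} give
\begin{equation}\label{eq:Qe}
\LL^{-\nu(e)}[Q_e]=\frac{[J][\widehat W]}{\LL-1}\,\zeta_U(\LL^{-\iota})\prod_{v\in U}c+\mathcal{R}''_e,
\end{equation}
with $\dim\mathcal{R}''_e\leq-\eta e+O(1)$. After enlarging the implied constant, this holds for all $e\geq 0$.

A point of $Q_e$ is determined by the divisor of common zeros of $x$, which lies in $U$, together with the morphism to $Z$ that $x$ defines. This gives a constructible bijection
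$$
Q_e\simeq\bigsqcup_{i=0}^e\Sym^iU\times\Mor_{e-i}(C,Z\,|\,W).
$$
Write $\zeta_U(T)^{-1}=\sum_i m_iT^i$, so that $\dim m_i\leq i$. Inverting the last relation, we get
$$
\LL^{-\nu(e)}[\Mor_e(C,Z\,|\,W)]=\sum_{i=0}^em_i\LL^{-\iota i}\cdot\LL^{-\nu(e-i)}[Q_{e-i}].
$$
Now insert \eqref{eq:Qe}. We have $\dim(m_i\LL^{-\iota i})\leq-i$ and $\eta<1$. So the error terms contribute a class of dimension at most $-\eta e+O(1)$, and the same is true of the error made by extending the sum in the main term to all $i$. The extended sum cancels the factor $\zeta_U(\LL^{-\iota})$. The theorem follows, since $\nu(e)-1=\mu(e)-g-(n-R)\ell$.
\end{proof}

\section{Real hypersurfaces}\label{s:real}

The virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP} gives a ring homomorphism $\chi:K_0(\mathrm{Var}_{\R})\to\Z[t]$ with $\chi(\LL)=t$. It vanishes on $[Y]$ if $Y(\R)=\varnothing$, and otherwise $\chi([Y])$ has degree $\dim Y(\R)$. Hence it extends to $\M_{\R}$ and satisfies $\deg\chi(a)\leq\dim a$.

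\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $E$ be spanned by the last $\kappa$ coordinate vectors, and let $P=(1:1:0:\dots:0)$. Consider the linear system of degree $d$ forms vanishing on $\Proj(E)$ and at $P$. It contains
$$
f_0=x_1^{d-2}(x_1^2-x_2^2-\dots-x_n^2),
$$
which is non-singular at $P$. It also contains $\sum_{i\leq\kappa}x_ix_{n-\kappa+i}^{d-1}$, which is non-singular along $\Proj(E)$. By Bertini's theorem its general member is non-singular, so we can choose a non-singular real member $f$ as close to $f_0$ as we please.

If $f$ is close enough, it has no zero on the compact set
$$
\{x_2^2+\dots+x_n^2=2x_1^2\}\subset\Proj^{n-1}(\R),
$$
which separates $P$ from the hyperplane $x_1=0$. Let $Z$ be defined by $f$, and let $P'$ be a real point of $\Proj(E)$. Then $P$ and $P'$ lie in different components of $Z(\R)$. Take $W'=(P,P')$. Since $\Proj^1(\R)$ is connected, $\Mor_e(\Proj^1,Z\,|\,W')$ has no real point for any $e$, and so $\chi$ vanishes on its class.

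On the other hand, $Z$ is Fano, hence rationally connected, and it has a real point. By a theorem of Koll\'ar \cite{kollar}, a smooth projective variety with these two properties admits a real morphism $\psi:\Proj^1\to Z$ with $\psi^*T_Z$ ample. Let $e_0$ be its degree, and take $W=(\psi(0),\psi(\infty))$. For each $j\geq 1$, the morphism $z\mapsto\psi(z^j)$ also pulls $T_Z$ back to an ample bundle. It is therefore a smooth real point of $\Mor_{je_0}(\Proj^1,Z\,|\,W)$, at which this space has dimension $\mu(je_0)-2\dim Z$.

Applying $\chi$, we see that the class in the statement has dimension at least $-2\dim Z$ whenever $e$ is a positive multiple of $e_0$. So it does not tend to $0$.
\end{proof}

\begin{remark}
The linear subspace cannot be omitted from Theorem~\ref{thm:main}, even for quadrics and with $S=\varnothing$. The real quadric $x_1^2=x_2^2+\dots+x_n^2$, with $n\geq 3$, receives no real morphism of odd degree from $\Proj^1$, because a real zero of $x_1$ would be a base point. In every even degree, covers of a real conic give smooth real points of $\Mor_e(\Proj^1,Z)$. Hence $\LL^{-\mu(e)}[\Mor_e(\Proj^1,Z)]$ has no limit in $\widehat{\M}_{\R}$.
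\end{remark}

\begin{thebibliography}{99}

\bibitem{BFG} C. Bernert, L. Faisant and J. Glas, Motivic counting of curves on split quintic del Pezzo surfaces. arXiv:2603.27668.

\bibitem{BB} M. Bilu and T. Browning, A motivic circle method. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{58} (2025), 1179--1242.

\bibitem{BH} M. Bilu and S. Howe, Motivic Euler products in motivic statistics. \emph{Algebra Number Theory} \textbf{15} (2021), 2195--2259.

\bibitem{birch} B. J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. London Ser. A} \textbf{265} (1962), 245--263.

\bibitem{BBPZ} C. B\"ohning, H.-C. Graf von Bothmer, A. Pirutka and Z. Zhang, Stable irrationality of quartic hypersurfaces. arXiv:2611.15702.

\bibitem{bourqui} D. Bourqui, Produit eul\'erien motivique et courbes rationnelles sur les vari\'et\'es toriques. \emph{Compos. Math.} \textbf{145} (2009), 1360--1400.

\bibitem{BV} T. Browning and P. Vishe, Rational curves on smooth hypersurfaces of low degree. \emph{Algebra Number Theory} \textbf{11} (2017), 1657--1675.

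\bibitem{burel} A. Burel, Equidistribution of curves in hypersurfaces of low degree. arXiv:2611.17120.

\bibitem{CLL} A. Chambert-Loir and F. Loeser, Motivic height zeta functions. \emph{Amer. J. Math.} \textbf{138} (2016), 1--59.

\bibitem{DM} O. Debarre and L. Manivel, Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete. \emph{Math. Ann.} \textbf{312} (1998), 549--574.

\bibitem{faisant} L. Faisant, Motivic distribution of rational curves and twisted products of toric varieties. \emph{Algebra Number Theory} \textbf{19} (2025).

\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, A power structure over the Grothendieck ring of varieties. \emph{Math. Res. Lett.} \textbf{11} (2004), 49--57.

\bibitem{HL1} M. Hase-Liu, A higher genus circle method and an application to geometric Manin's conjecture. arXiv:2402.10498.

\bibitem{HL2} M. Hase-Liu, Birch's theorem over function fields with quadratically many variables. arXiv:2608.27285.

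\bibitem{hotchkiss} J. Hotchkiss, The rationality problem for hypersurfaces of degree at least five. arXiv:2610.10509.

\bibitem{katz} N. M. Katz, Estimates for ``singular'' exponential sums. \emph{Int. Math. Res. Not.} (1999), 875--899.

\bibitem{kollar} J. Koll\'ar, Rationally connected varieties over local fields. \emph{Ann. of Math.} \textbf{150} (1999), 357--367.

\bibitem{lee} S. A. Lee, Birch's theorem in function fields. arXiv:1109.4953.

\bibitem{MP} C. McCrory and A. Parusi\'nski, Virtual Betti numbers of real algebraic varieties. \emph{C. R. Math. Acad. Sci. Paris} \textbf{336} (2003), 763--768.

\bibitem{peyre} E. Peyre, Beyond heights: slopes and distribution of rational points. In \emph{Arakelov geometry and Diophantine applications}, Lecture Notes in Math. \textbf{2276}, Springer, 2021.

\bibitem{RM} S. L. Rydin Myerson, Quadratic forms and systems of forms in many variables. \emph{Invent. Math.} \textbf{213} (2018), 205--235.

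\bibitem{sawin} W. Sawin, The asymptotic in Waring's problem over function fields via a singular locus in the circle method. Preprint, 2024.

\end{thebibliography}

\end{document}
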